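\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\def\bs{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\bs{X}}
\newcommand{\x}{\bs{x}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\allowdisplaybreaks

\title{Which Continuous Treatment Effects Can Be Estimated When the Measurement Error Is Unknown?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which causal effects of a continuous treatment can be learnt from one contaminated measurement when the law of the additive error is unknown and may vary with the covariates. Among all interventions on the conditional distribution of the treatment, the mean outcome is identified if and only if the intervention is a fixed mixture of exponential tilts. Tilting is already necessary when the variance of a normal or Laplace error has two possible values. For light-tailed errors, the effect of a tilt is estimated at the rate $N^{-1/2}$ with no deconvolution, and knowing a normal error exactly would not reduce the asymptotic variance. Without any moment condition on the error, and with discrete covariates, the minimax risk is $N^{-1/2}\exp[\{\gamma+o(1)\}\log N/\log\log N]$ for an explicit $\gamma$. Finally, even when the error is normal and known, an intervention admits a polynomial rate only if it reweights the treatment density by an entire function.
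\end{abstract}

\section{Introduction}

The effect of a continuously valued treatment, such as a nutrient intake or a pollutant concentration, is usually summarised by the average dose-response function (ADRF). This is the mean outcome that would be seen if everybody received the same dose. When the dose is recorded accurately and there is no unmeasured confounding, the ADRF can be estimated without parametric models \citep{kennedy2017,ai2021}. Doses of this kind are seldom recorded accurately. \citet{huang2023} therefore constructed a nonparametric estimator of the ADRF for a treatment observed with additive error, by combining deconvolution kernels with covariate balancing weights.

Their results leave two obstacles. The first is that the error law has to be known, or estimated from further information. In their study of saturated fat intake and breast cancer, the error variance is so uncertain that the curve is reported for four values, ranging from none to three quarters of the observed variance. The second is that, for a normal error, the estimator converges at a rate logarithmic in the sample size $N$. This rate cannot be improved \citep{fan1993}.

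Existing ways round these obstacles add data or structure. They use validation samples \citep{barnatchez2024}, replicated measurements \citep{delaigle2008,comte2015,capitao2024}, an instrument together with a second measurement \citep{zhu2022}, or parametric models with a normal error \citep{richardson2024}. Identification without extra data has been obtained by restricting the regression model \citep{schennach2013,benmoshe2017} or the distribution of the signal \citep{delaigle2016,gassiat2022}.

We ask instead which causal questions can be answered from one contaminated measurement, with nothing known about the error and no model for the treatment or the outcome. We consider every intervention that replaces the conditional distribution of the treatment by another one, which may depend on the original in any way. Fixed doses, shifts and regulatory caps are all included. Our main result, Theorem~\ref{thm:main}, is a complete answer: \emph{the mean outcome is identified if and only if the intervention is a fixed mixture of exponential tilts}. A tilt multiplies the conditional density of the treatment by $e^{\delta t}$ and renormalises it. Very little uncertainty about the error is needed to exclude everything else. Two possible values for the variance of a normal or Laplace error are enough.

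For tilts, both obstacles disappear. If the error has light tails, the effect is estimated at the rate $N^{-1/2}$, with ordinary Wald intervals and no bandwidth in the treatment direction. For a normal error the estimator is efficient even in the model where the error law is known (Theorems~\ref{thm:clt} and~\ref{thm:eff}). If the error has arbitrarily heavy tails and the covariates are discrete, the rate is still $N^{-1/2+o(1)}$, and we find the leading term of the correction (Theorem~\ref{thm:heavy}). Knowing a normal error does not rescue the familiar interventions, because a polynomial rate then requires the weight to be an entire function (Theorem~\ref{thm:known}). That theorem also gives the best polynomial exponent for a general moment $\E\{v(T)\}$ of a bounded treatment under normal error. \citet{huang2023} describe the estimation of such moments as an open problem; see also \citet{hall2008}.

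Several ingredients are borrowed. Tilts were proposed as interventions for error-free treatments by \citet{kennedy2019} and \citet{diaz2020}, and studied further by \citet{schindl2024} and \citet{zhuang2026}. Our first estimator is the one-step estimator of that literature, computed from the contaminated treatment. That an independent error cancels from ratios of transforms goes back to the cumulant method of \citet{geary1942}. Our proof of necessity uses the link between de Finetti's theorem and Cauchy's equation \citep{choquet1960,lauritzen1988,diaconis1990}. \citet{sandomirskiy2025} characterise tilts by a different property, namely commutation with convolution. To our knowledge, neither the immunity of tilted causal effects to measurement error nor its converse has been noticed before.

Section~\ref{sec:frame} sets up the model and Section~\ref{sec:id} gives the identification results. Section~\ref{sec:est} describes the estimators, and Section~\ref{sec:asy} gives their large sample properties with the corresponding lower bounds. All proofs are in the appendices.

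\section{Basic Framework}\label{sec:frame}

Let $T\in\R^p$ be the treatment, $\X\in\R^r$ the covariates, $Y^*(t)\in[0,1]$ the potential outcome at dose $t$, and $Y$ the observed outcome. The main case is $p=1$. We observe $N$ independent copies of $(S,\X,Y)$, where
\begin{equation}\label{eq:model}
S=T+U,\qquad U\perp (T,Y)\mid \X .
\end{equation}
We call the law $P$ of $(T,\X,Y)$ the \emph{latent law}, and the conditional law $Q(\cdot|\x)$ of $U$ the \emph{error law}. Unless stated otherwise, $Q$ is unrestricted. It may depend on $\x$, and it need not be centred or have a density or any moments.

\begin{assumption}\label{as:basic}
\begin{enumerate}[(i)]
\item (Unconfoundedness) $T\perp\{Y^*(t)\}_{t}\mid\X$.
\item (Consistency and no interference) $Y=Y^*(T)$.
\item (Tails of the treatment) For a given $d\in(0,\infty]$, the function $M(\delta|\x):=\E(e^{\delta^\top T}|\X=\x)$ is finite for all $\x$ and all $\delta\in D:=\{\delta:\|\delta\|<d\}$.
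\end{enumerate}
\end{assumption}

Write $m(t,\x):=\E(Y|T=t,\X=\x)$. Let $\mathcal F$ be the set of conditional densities $f(t|\x)$ that satisfy Assumption~\ref{as:basic}(iii) and, for each $\x$, are positive, bounded and continuous in $t$. A latent law is \emph{regular} if its treatment density is in $\mathcal F$ and $m$ is continuous in $t$. We prove the impossibility results within the regular laws, so they are not caused by a failure of positivity. The law $P_X$ of $\X$ is identified, and we hold it fixed when discussing identification.

An \emph{intervention} is any map $\Gamma$ that assigns to each $f\in\mathcal F$ a probability kernel $\Gamma_f(dt|\x)$. No continuity in $f$ is required. Under Assumption~\ref{as:basic}, the mean outcome when doses are drawn from $\Gamma_f$ is
\begin{equation}\label{eq:Psi}
\Psi_\Gamma(P):=\E\int m(t,\X)\,\Gamma_f(dt|\X).
\end{equation}
The point mass at $t$ gives the ADRF $\mu(t)=\E\{Y^*(t)\}$. The conditional law of $T+a$ gives a shift \citep{munoz2012}, and that of $\min(T,a)$ gives a cap. We say that $\Gamma$ is \emph{identified over} a class $\mathcal Q$ of error laws if $\Psi_\Gamma(P)=\Psi_\Gamma(P')$ whenever $(P,Q)$ and $(P',Q')$ generate the same law of $(S,\X,Y)$, with $P,P'$ regular and $Q,Q'\in\mathcal Q$.

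When $M(\delta|\x)<\infty$, the \emph{exponential tilt} with parameter $\delta$ is
\[
f_\delta(t|\x):=e^{\delta^\top t}f(t|\x)/M(\delta|\x).
\]
For $p=1$, it multiplies the odds of dose $t+1$ against dose $t$ by $e^\delta$ in every covariate stratum. In stratum $\x$, the outcome then has distribution and mean
\[
G_\delta(B|\x):=\frac{\E\{1(Y\in B)e^{\delta^\top T}|\X=\x\}}{M(\delta|\x)},\qquad
m_\delta(\x):=\int y\,G_\delta(dy|\x).
\]
These two definitions need neither a density nor positivity. If $\delta$ is itself drawn from a kernel $\nu(d\delta|\x)$, the mean outcome is
\[
\psi(\nu):=\E\int m_\delta(\X)\,\nu(d\delta|\X).
\]
We write $\psi(\delta)$ when $\nu$ is the point mass at $\delta$. In particular, $\psi(0)=\E(Y)$.

\section{Identification}\label{sec:id}

\subsection{The Information That Survives the Error}

Suppose for a moment that $\E(e^{\delta^\top U}|\X)$ is finite. By \eqref{eq:model}, it appears as a factor in both terms of the following ratio, so that
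\begin{equation}\label{eq:cancel}
\frac{\E(Ye^{\delta^\top S}|\X)}{\E(e^{\delta^\top S}|\X)}
=\frac{\E(Ye^{\delta^\top T}|\X)}{\E(e^{\delta^\top T}|\X)}=m_\delta(\X).
\end{equation}
The first theorem removes the moment condition and shows that the tilted outcome laws are all that can be recovered.

\begin{thm}\label{thm:inv}
Let $P$ and $P'$ be latent laws satisfying Assumption~\ref{as:basic}(iii). There exist error laws $Q,Q'$ such that $(P,Q)$ and $(P',Q')$ generate the same law of $(S,\X,Y)$ if and only if $P_X=P'_X$ and, for almost every $\x$,
\[
G_\delta(\cdot|\x)=G'_\delta(\cdot|\x)\quad\text{for all }\delta\in D .
\]
Hence, with an unrestricted error law, a parameter of the latent law is identified if and only if it is a function of $P_X$ and $\{G_\delta\}_{\delta\in D}$.
\end{thm}

The proof is in Appendix~\ref{app:id}.

\subsection{The Identified Interventions}

A probability measure $R$ on $\R^p$ is \emph{nonlattice} if the differences of the points in its support generate a dense subgroup of $\R^p$. Every law with an absolutely continuous component is nonlattice.

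\begin{thm}\label{thm:main}
Let $\Gamma$ be an intervention.
\begin{enumerate}[(a)]
\item Suppose that $\mathcal Q$ contains two error laws $Q$ and $Q*R$, where $R$ is nonlattice and has a finite moment generating function on $D$. If $\Gamma$ is identified over $\mathcal Q$, then for every $f\in\mathcal F$ there is a probability kernel $\nu_f$, unique up to $P_X$-null sets, such that for almost every $\x$
\begin{equation}\label{eq:mix}
\Gamma_f(dt|\x)=\Big\{\int f_\delta(t|\x)\,\nu_f(d\delta|\x)\Big\}\,dt .
\end{equation}
\item $\Gamma$ is identified over the class of all error laws if and only if \eqref{eq:mix} holds with a kernel $\nu_f=\nu$ on $D$ that does not depend on $f$. In that case $\Psi_\Gamma=\psi(\nu)$.
\item $\Gamma$ is identified over the class of error laws with $\E(U|\X)=0$ if and only if \eqref{eq:mix} holds with a kernel $\nu_f$ on $D$ that depends on $f$ only through the function $\x\mapsto\E(T|\X=\x)$.
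\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:id}, and its idea is as follows. The data cannot tell whether a component $V\sim R$ belongs to the error or to the treatment. An identified effect is therefore unchanged when $V$ is moved into the treatment, and this move can be repeated. It follows that, for every $k$, $\Gamma_f$ is a mixture of the conditional laws of $T$ given $T+V_1+\dots+V_k$ and $\X$. Conditioning on a long sum acts on each summand as an exponential tilt.

Part (a) applies to two centred normal laws with different variances, with $R$ normal. It also applies to two Laplace laws with scales $b_1<b_2\le 1/d$. In that case $R$ puts mass $b_1^2/b_2^2$ at zero and is otherwise Laplace with scale $b_2$.

\begin{cor}\label{cor:neg}
\begin{enumerate}[(a)]
\item Let $p=1$. Under the condition on $\mathcal Q$ in Theorem~\ref{thm:main}(a), no fixed dose, no cap and no nonzero shift is identified.
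\item Let $p=2$ and $T=(T_1,T_2)$, where $T_2$ is a mismeasured confounder, so that $\Gamma$ leaves the conditional law of $T_2$ given $\X$ unchanged. If $\Gamma$ is identified over all centred error laws, then $\Gamma_f(dt|\x)=f(t|\x)\,dt$ whenever $f$ has conditional mean zero. If it is identified over all error laws, this holds for every $f$.
\end{enumerate}
\end{cor}

Thus an unknown error in the treatment leaves a rich family of causal effects identified, whereas unknown errors in both the treatment and a confounder leave only the status quo.

\begin{rem}[Reading the curve $\psi$]
Let $p=1$. Since $\partial_\delta m_\delta(\x)$ is the covariance of $m(T,\x)$ and $T$ under $f_\delta$, the curve $\psi$ is nonincreasing whenever every $m(\cdot,\x)$ is. The same holds if $m(t,\x)=\mu(t)+c(\x)$ with $\mu$ nonincreasing. Also, $m(\cdot,\x)$ is constant if and only if $m_\delta(\x)$ is constant in $\delta$. So the hypotheses of no effect and of a monotone effect can be tested without knowing the error law. If $T$ given $\X$ is normal with variance $\tau^2$, as in \citet{hirano2004}, then $\psi(\delta)$ is the effect of shifting every dose by $\delta\tau^2$.

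The change in mean dose caused by a tilt is not identified. Cumulant generating functions are convex and add over independent summands, so this change lies between zero and the change in the mean of $S$ under the same tilt. Dividing $\psi(\delta)-\psi(0)$ by the latter therefore never overstates the size of the effect per unit of true dose.
\end{rem}

\begin{rem}[Other restrictions]
Theorem~\ref{thm:main} concerns the nonparametric latent model, and restrictions on that model can restore identification of the ADRF. For instance, if $T$ is known to have bounded support, the variance of a normal error is identified \citep{schwarz2010}. Theorem~\ref{thm:known} shows that the ADRF still cannot be estimated at a polynomial rate in that case.
\end{rem}

\section{Estimation Procedure}\label{sec:est}

Split the sample into two halves of equal size, up to one observation.

\subsection{Light-Tailed Errors}

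Let $\pi_\delta(\x):=1/\E(e^{\delta^\top S}|\X=\x)$. By \eqref{eq:cancel}, both $\pi_\delta$ and $m_\delta$ are obtained from ordinary regressions of $e^{\delta^\top S}$ and $Ye^{\delta^\top S}$ on $\X$. Let $\widehat\pi_\delta$ and $\widehat m_\delta$ be estimators of them, computed for each observation from the half that does not contain it \citep{chernozhukov2018}. For a given kernel $\nu$, put
\begin{equation}\label{eq:est}
\widehat\psi(\nu):=\frac1N\sum_{i=1}^N\int\Big[\widehat m_\delta(\X_i)+\widehat\pi_\delta(\X_i)e^{\delta^\top S_i}\{Y_i-\widehat m_\delta(\X_i)\}\Big]\nu(d\delta|\X_i).
\end{equation}
This is the estimator of \citet{diaz2020} and \citet{schindl2024}, with $S$ treated as if it were the true dose.

\begin{rem}
The weight $\pi_\delta$ is characterised by $\E\{\pi_\delta(\X)e^{\delta^\top S}u(\X)\}=\E\{u(\X)\}$ for all bounded $u$. This is the balancing equation of \citet{huang2023}, with $e^{\delta^\top S}$ in place of their deconvolution kernel. As $e^{\delta^\top S}$ is positive, their dual criterion becomes concave in every sample.
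\end{rem}

\subsection{Arbitrary Errors}

If $U$ has no exponential moments, \eqref{eq:cancel} is unavailable and we work with characteristic functions. Let $p=1$, and suppose that for a known $A\ge1$
\begin{equation}\label{eq:subg}
M(\delta|\x)\le A\exp(A\delta^2)\quad\text{for all }\delta\in\R\text{ and all }\x .
\end{equation}
Fix $\x$. Let $F$ be the conditional law of $T$, let $K(dt):=m(t,\x)F(dt)$, and write $\phi_F(w):=\int e^{iwt}F(dt)$, and similarly for other measures. The regressions
\[
a(w|\x):=\E(e^{iwS}|\X=\x),\qquad b(w|\x):=\E(Ye^{iwS}|\X=\x)
\]
equal $\phi_F\phi_Q$ and $\phi_K\phi_Q$. Hence $b\phi_F-a\phi_K=0$, whatever $Q$ is.

Let $\widehat a,\widehat b$ be estimators from the first half, with modulus at most one, and let $\|g\|_*^2:=\int|g(w)|^2e^{-w^2}dw$. Consider the pairs $(F',K')$ in which $F'$ is a probability measure satisfying \eqref{eq:subg} and $0\le K'\le F'$. Fix a sequence of such pairs whose transforms are dense in this set for $\|\cdot\|_*$. Let $(\widetilde F,\widetilde K)$ be the first pair in the sequence that comes within $N^{-1/2}$ of the infimum of
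\begin{equation}\label{eq:crit}
\|\widehat b(\cdot|\x)\phi_{F'}-\widehat a(\cdot|\x)\phi_{K'}\|_* .
\end{equation}
Put $\widetilde m_\delta(\x):=\int e^{\delta t}d\widetilde K\big/\int e^{\delta t}d\widetilde F$, and let $\widetilde\psi(\delta)$ be the average of $\widetilde m_\delta(\X_i)$ over the second half. Criteria of the form \eqref{eq:crit} are used for deconvolution by \citet{gassiat2022}. Here $(F,K)$ need not be identified, and only the ratio of their transforms is used.

\section{Large Sample Properties}\label{sec:asy}

\subsection{Asymptotics for the Light-Tailed Error}

For a family of functions $g_\delta(\x)$, let $\|g\|_\nu^2:=\iint g_\delta(\x)^2\,\nu(d\delta|\x)P_X(d\x)$.

\begin{assumption}\label{as:light}
There is $B<\infty$ such that $\E(e^{\delta^\top S}|\X=\x)\ge1/B$ and $\E(e^{2\delta^\top S}|\X=\x)\le B$ for all $\x$ and all $\delta$ in the support of $\nu(\cdot|\x)$.
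\end{assumption}

\begin{assumption}\label{as:nuis}
For each half, $0\le\widehat m_\delta\le1$ and $0\le\widehat\pi_\delta\le B$. Moreover, $\|\widehat m-m\|_\nu+\|\widehat\pi-\pi\|_\nu=o_P(1)$ and $\|\widehat m-m\|_\nu\|\widehat\pi-\pi\|_\nu=o_P(N^{-1/2})$.
\end{assumption}

Assumption~\ref{as:light} allows normal errors for any bounded set of tilts, and Laplace errors for small enough tilts. Assumption~\ref{as:nuis} is the usual product condition, and it concerns regressions on $\X$ alone. Neither requires smoothness in $t$, positivity, or any condition on the characteristic function of $U$. Define
\[
\eta(S,\X,Y):=\int\Big[m_\delta(\X)+\pi_\delta(\X)e^{\delta^\top S}\{Y-m_\delta(\X)\}\Big]\nu(d\delta|\X)-\psi(\nu).
\]

\begin{thm}\label{thm:clt}
Under Assumptions~\ref{as:basic}--\ref{as:nuis},
\[
\sqrt N\{\widehat\psi(\nu)-\psi(\nu)\}=\frac1{\sqrt N}\sum_{i=1}^N\eta(S_i,\X_i,Y_i)+o_P(1)\ \overset{d}{\to}\ N(0,V),\qquad V:=\E(\eta^2).
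\]
The sample variance of the summands in \eqref{eq:est} is consistent for $V$. If $\nu$ is the point mass at $\delta$, then
\begin{equation}\label{eq:V}
V=\mathrm{var}\{m_\delta(\X)\}+\E\bigg[\frac{\E(e^{2\delta^\top U}|\X)}{\{\E(e^{\delta^\top U}|\X)\}^2}\cdot\frac{e^{2\delta^\top T}}{M(\delta|\X)^2}\{Y-m_\delta(\X)\}^2\bigg].
\end{equation}
\end{thm}

\begin{thm}\label{thm:eff}
Suppose that Assumptions~\ref{as:basic} and~\ref{as:light} hold, that $T$ has a density given $(\X,Y)$, and that $U$ given $\X$ is normal with a nonsingular covariance matrix. In the model where this error law is known and the latent law is unrestricted, $\eta$ is the efficient influence function of $\psi(\nu)$, and $V$ is the semiparametric efficiency bound.
\end{thm}

The proofs are in Appendix~\ref{app:clt}. The linear expansion gives joint normality for finitely many tilts, and hence simultaneous intervals on a grid.

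By \eqref{eq:V}, a scalar normal error with variance $\sigma^2$ multiplies one term of the variance by $\exp(\delta^2\sigma^2)$ and has no other cost. For example, suppose that $T$ given $\X$ is normal with variance $\tau^2$ and that $\sigma^2=3\tau^2$, so that three quarters of the conditional variance of $S$ is noise. For a shift of half a standard deviation, the factor is $e^{3/4}\approx2.1$. In the same setting, the ADRF can be estimated only at a logarithmic rate.

\subsection{Asymptotics for an Arbitrary Error}

Let $p=1$, and fix $A\ge1$, $c_0\in(0,1]$ and $w_0>0$. Let $\mathcal M$ be the set of pairs $(P,Q)$ that satisfy \eqref{eq:subg} and
\begin{equation}\label{eq:cf}
|\phi_Q(w|\x)|\ge c_0(1-|w|/w_0)\quad\text{for all }|w|\le w_0\text{ and all }\x .
\end{equation}
By continuity, every distribution satisfies \eqref{eq:cf} for some $c_0$ and $w_0$. The estimator $\widetilde\psi$ uses neither constant.

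\begin{thm}\label{thm:heavy}
Let $\delta\ne0$ and $\gamma:=\operatorname{arsinh}(|\delta|/w_0)$.
\begin{enumerate}[(a)]
\item Let $\epsilon_N\to0$ with $\epsilon_N\ge N^{-1/2}$. Uniformly over the pairs in $\mathcal M$ for which
\[
\E\int\big\{\|(\widehat a-a)(\cdot|\x)\|_*+\|(\widehat b-b)(\cdot|\x)\|_*\big\}P_X(d\x)\le\epsilon_N ,
\]
we have
\[
\E|\widetilde\psi(\delta)-\psi(\delta)|\le\epsilon_N\exp\bigg[\{2\gamma+o(1)\}\frac{\log(1/\epsilon_N)}{\log\log(1/\epsilon_N)}\bigg].
\]
\item If $\X$ takes values in a fixed finite set, then
\[
\inf_{\check\psi}\sup_{\mathcal M}\E|\check\psi-\psi(\delta)|=\frac1{\sqrt N}\exp\bigg[\{\gamma+o(1)\}\frac{\log N}{\log\log N}\bigg],
\]
where the infimum is over all estimators. The rate is attained by $\widetilde\psi(\delta)$ with $\widehat a,\widehat b$ the averages within strata. The lower bound already holds for one known error law and one known treatment density.
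\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:heavy}. Heavy tails thus cost only a factor $N^{o(1)}$. At the precision of part (b), not knowing the error law adds nothing to the worst-case risk.

\subsection{Other Interventions under a Known Normal Error}

We now return to the setting of \citet{huang2023} and ask what is gained by knowing the error law. Let $p=1$ and $U\sim N(0,\sigma^2)$, with $\sigma>0$ known. We omit the covariates, since the lower bounds then apply to any larger model. Recall that an entire function $v$ has order at most $\rho$ if $|v(z)|\le C_\varepsilon\exp(|z|^{\rho+\varepsilon})$ for every $\varepsilon>0$. For a function $v$ on an interval, let $\rho(v)$ be the order of its entire extension, with $\rho(v)=\infty$ if there is none.

\begin{thm}\label{thm:known}
\begin{enumerate}[(a)]
\item Let $f$ be a known treatment density, positive and infinitely differentiable on an open interval $J$, and let $\Gamma$ be a probability measure. Let $Y$ be binary, and let $m$ range over the functions into $[0,1]$ whose derivatives of orders $1,\dots,s$ are bounded by one, for a fixed $s\ge1$. If some estimator of $\int m\,d\Gamma$ has maximal expected absolute error $O(N^{-\kappa})$ with $\kappa>0$, then $\Gamma(dt)=v(t)f(t)\,dt$ on $J$ for a function $v$ with $\rho(v)\le1/\kappa$.
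\item Let the latent law range over all laws with $|T|\le L$, and let $v$ be continuous and nonconstant on $[-L,L]$. The supremum of the $\kappa\ge0$ for which $\E\{v(T)\}$ can be estimated with maximal expected absolute error $O(N^{-\kappa})$ is
\[
1/\max\{2,\rho(v)\}.
\]
If $v>0$, the same is true of $\E\{Yv(T)\}/\E\{v(T)\}$, the effect of reweighting the treatment by $v$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:known}. It uses moment matching, as in \citet{lepski1999} and \citet{wu2020}. By part (a), fixed doses and caps inside $J$ have no polynomial rate, however large $s$ is. A shift by $a$ has one only if $f(t-a)/f(t)$ extends to an entire function of finite order. This happens for a normal $f$, where the shift is a tilt.

\begin{rem}[Limitations]
We do not give a faster estimator of the ADRF; the results show that none with a polynomial rate exists under a normal error. The rate statements for $\psi(\nu)$ need Assumption~\ref{as:light} or a single tilt, and mixtures with unbounded support may be harder to estimate. With continuous covariates and heavy-tailed errors, Theorem~\ref{thm:heavy}(a) is only an upper bound. The estimator $\widetilde\psi$ is a theoretical construction, and we have not studied its computation or carried out simulations.
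\end{rem}

\appendix

\section{Proofs for Section~\ref{sec:id}}\label{app:id}

\subsection*{Proof of Theorem~\ref{thm:inv}}

Fix $\x$ and a Borel set $B$. The functions $L(z):=\E(e^{z^\top T}|\x)$ and $L_B(z):=\E\{1(Y\in B)e^{z^\top T}|\x\}$ are holomorphic on the tube $D+i\R^p$. Define $L'$ and $L'_B$ in the same way from $P'$.

Suppose that the observed laws agree. Then $P_X=P'_X$, and for almost every $\x$ the conditional laws of $(S,Y)$ agree. For such $\x$, every $B$ and every $w\in\R^p$,
\[
L(iw)\phi_Q(w)=L'(iw)\phi_{Q'}(w),\qquad L_B(iw)\phi_Q(w)=L'_B(iw)\phi_{Q'}(w).
\]
Neither $\phi_Q$ nor $\phi_{Q'}$ vanishes near zero. So $L_BL'-L'_BL$ vanishes on a neighbourhood of zero in $i\R^p$, and hence on the whole tube. At $z=\delta\in D$ this says that $G_\delta(B|\x)=G'_\delta(B|\x)$.

Conversely, if the tilted laws agree, then $L_BL'=L'_BL$ on $D$, and hence on $i\R^p$. Let $Q$ be the conditional law of the treatment under $P'$, and let $Q'$ be that under $P$. The last identity then says that the conditional laws of $(S,Y)$ agree. \qed

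\subsection*{Proof of Theorem~\ref{thm:main}}

We begin with a lemma. Write $R_\delta$ for the exponential tilt of $R$.

\begin{lem}\label{lem:cauchy}
Let $f$ be a positive, bounded, continuous density on $\R^p$, and let $R$ be nonlattice. Let $T$ and $V$ be independent, with arbitrary laws $\Lambda$ and $\Theta$. Suppose that the conditional law of $V$ given $T+V=s$ is $f(s-v)R(dv)/(f*R)(s)$. Then, for some $\delta\in\R^p$, $\Lambda$ has density $f_\delta$ and $\Theta=R_\delta$.
\end{lem}

\begin{proof}
The functions $f$ and $f*R$ are positive and continuous. Therefore
\[
\alpha(dt):=\Lambda(dt)/f(t),\qquad \lambda(ds):=\Pr(T+V\in ds)/(f*R)(s)
\]
are nonzero Radon measures. Let $u$ be continuous with compact support, and let $B$ be a Borel set. Computing $\E\{u(T)f(T)^{-1}1(V\in B)\}$ first by independence and then by conditioning on $T+V$ gives
\[
\Theta(B)\int u\,d\alpha=\int_B\int u(s-v)\,\lambda(ds)\,R(dv).
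\]
Choose $u_0\ge0$ with $\int u_0\,d\alpha=1$. Then $\Theta(dv)=\beta(v)R(dv)$, where $\beta(v):=\int u_0(s-v)\lambda(ds)$. It follows that
\begin{equation}\label{eq:translate}
\int u(s-v)\,\lambda(ds)=\beta(v)\int u\,d\alpha
\end{equation}
for $R$-almost every $v$. Both sides are continuous in $v$, so \eqref{eq:translate} holds for every $u$ and every $v$ in the support of $R$. As $\lambda\neq0$, we have $\beta>0$ on that support.

Let $\mathcal G$ be the set of $y$ for which there is $c(y)>0$ with $\int u(s-y)\lambda(ds)=c(y)\int u\,d\lambda$ for all $u$. It is a group, and $c$ is multiplicative on it. The left side is continuous in $y$ and no translate of $\lambda$ is zero, so $\mathcal G$ is closed and $c$ is continuous. By \eqref{eq:translate}, $\mathcal G$ contains all differences of support points of $R$. Hence $\mathcal G=\R^p$, and $c(y)=e^{\delta^\top y}$ for some $\delta$.

The measure $e^{-\delta^\top s}\lambda(ds)$ is then translation invariant, so it is a multiple of Lebesgue measure. By \eqref{eq:translate}, $\alpha(dt)\propto e^{\delta^\top t}dt$ and $\beta(v)\propto e^{\delta^\top v}$.
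\end{proof}

\noindent\emph{Part (a), Step 1: moving noise into the treatment.}
Let $f\in\mathcal F$, and let $m$ be any measurable function into $[0,1]$ that is continuous in $t$. Let $P$ be the regular law with treatment density $f$ and a binary outcome with regression $m$. Draw $V\sim R$ independently, and let $P'$ be the law of $(T+V,\X,Y)$. Its treatment density is $f*R\in\mathcal F$ and its regression is $\{(mf)*R\}/(f*R)$, where convolutions act on $t$. So $P'$ is regular.

The pairs $(P,Q*R)$ and $(P',Q)$ generate the same data. Hence $\Psi_\Gamma(P)=\Psi_\Gamma(P')$, that is,
\begin{equation}\label{eq:harm}
\E\int m(t,\X)\Gamma_f(dt|\X)=\E\iint m(s-v,\X)\frac{f(s-v|\X)}{(f*R)(s|\X)}R(dv)\,\Gamma_{f*R}(ds|\X).
\end{equation}
The admissible functions $m$ determine measures on $\R^p\times\R^r$. So \eqref{eq:harm} is an equality between two joint laws of the treatment and the covariates. It holds for every member of $\mathcal F$, and in particular for $f^{(k)}:=f*R^{*k}$, $k\ge0$.

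\medskip\noindent\emph{Step 2: an exchangeable sequence.}
For $k\ge0$, define a law $\mathbb P_k$ of $(\X,T,V_1,\dots,V_k)$ as follows. Draw $\X\sim P_X$, and then $S_k\sim\Gamma_{f^{(k)}}(\cdot|\X)$. Given $(\X,S_k)=(\x,s)$, draw $(V_1,\dots,V_k)$ from
\[
\Pi_k(dv_1,\dots,dv_k|s,\x):=\frac{f(s-v_1-\dots-v_k|\x)}{f^{(k)}(s|\x)}\prod_{j=1}^kR(dv_j).
\]
Finally put $T:=S_k-V_1-\dots-V_k$, and write $S_j:=T+V_1+\dots+V_j$.

These laws are consistent. Under $\mathbb P_{k+1}$, the law of $V_{k+1}$ given $(\X,S_{k+1})=(\x,s)$ is $f^{(k)}(s-v|\x)R(dv)/f^{(k+1)}(s|\x)$. By \eqref{eq:harm} applied to $f^{(k)}$, the law of $S_k$ given $\X$ is therefore $\Gamma_{f^{(k)}}$. The product form of $\Pi_{k+1}$ shows that, given $(\X,S_k,V_{k+1})$, the vector $(V_1,\dots,V_k)$ has law $\Pi_k(\cdot|S_k,\X)$.

Kolmogorov's extension theorem now gives a law $\mathbb P$ of $(\X,T,V_1,V_2,\dots)$ with three properties.
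\begin{enumerate}[(i)]
\item The law of $T$ given $\X$ is $\Gamma_f$.
\item $\mathbb P$ is invariant under finite permutations of the $V_j$.
\item The law of $V_1$ given $(\X,S_1,V_2,V_3,\dots)$ is $\Pi_1(\cdot|S_1,\X)$.
\end{enumerate}
Property (ii) holds because $\Pi_k$ is symmetric. For (iii), the product form of $\Pi_k$ gives the claim when we condition on $(\X,S_1,V_2,\dots,V_k)$, and we let $k\to\infty$.

\medskip\noindent\emph{Step 3: de Finetti's theorem.}
By (ii) and de Finetti's theorem \citep[Section 1.1]{kallenberg2005}, the empirical measure of the $V_j$ converges almost surely to a random law $\Theta$. Given $(\X,T,\Theta)$, the $V_j$ are independent with law $\Theta$. So, given $(\X,\Theta)$, the variables $T$ and $V_1$ are independent.

The limit $\Theta$ is a function of $V_2,V_3,\dots$. By (iii), the law of $V_1$ given $(\X,\Theta,S_1)$ is therefore $\Pi_1(\cdot|S_1,\X)$. Thus Lemma~\ref{lem:cauchy} applies conditionally on $(\X,\Theta)$. Almost surely, $\Theta=R_\Delta$ for some $\Delta\in\R^p$, and $T$ has conditional density $f_\Delta(\cdot|\X)$.

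The map $\delta\mapsto R_\delta$ is Borel, and it is injective because $R$ is not carried by a hyperplane. So $\Delta$ is a random variable. Let $\nu_f$ be its conditional law given $\X$. Then (i) gives \eqref{eq:mix}.

For uniqueness, note that the density of $\Gamma_f(\cdot|\x)$ divided by $f(\cdot|\x)$ is the Laplace transform of $\nu_f(d\delta|\x)/M(\delta|\x)$. It is finite almost everywhere, hence everywhere by convexity, and so it determines that measure.

\medskip\noindent\emph{Part (b).}
Sufficiency follows from Theorem~\ref{thm:inv}. For necessity, apply (a) with $Q$ the point mass at zero and $R$ normal, which gives $\nu_f$ for each $f$. Let $f,f'\in\mathcal F$ and $g:=f*f'\in\mathcal F$. Take $P$ as in Step 1. Draw $V$ from $f'(\cdot|\X)$, conditionally independently of $(T,Y)$, and let $P'$ be the regular law of $(T+V,\X,Y)$.

The law $P$ with error $V$ and the law $P'$ with no error generate the same data. Wherever the moment generating function of $g$ is finite, the cancellation in \eqref{eq:cancel} shows that $P$ and $P'$ have the same $m_\delta$. Hence
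\[
\Psi_\Gamma(P)=\Psi_\Gamma(P')=\E\int m_\delta(\X)\,\nu_g(d\delta|\X).
\]
As $m$ is arbitrary, \eqref{eq:mix} holds for $f$ with the kernel $\nu_g$. By uniqueness $\nu_f=\nu_g$, and by symmetry $\nu_{f'}=\nu_g$. If $d<\infty$, the density $f'(t)\propto e^{-d\|t\|}$ has a finite moment generating function exactly on $D$, so the common kernel is carried by $D$.

\medskip\noindent\emph{Part (c).}
Sufficiency follows from Theorem~\ref{thm:inv} and $\E(T|\X)=\E(S|\X)$. For necessity, let $f$ and $f'$ have the same conditional mean $\xi(\x)$, and repeat the proof of (b) with $V$ replaced by $V-\xi(\X)$. This error is centred. The density $g$ of $T+V-\xi(\X)$ is again symmetric in $f$ and $f'$, so $\nu_f=\nu_g=\nu_{f'}$. For the support, take $f'\propto e^{-d\|t-\xi(\x)\|}$. \qed

\subsection*{Proof of Corollary~\ref{cor:neg}}

(a) Fixed doses and caps have atoms, which \eqref{eq:mix} excludes. For a shift by $a\ne0$, \eqref{eq:mix} makes $f(t-a)/f(t)$ a Laplace transform, so its logarithm is convex. For $f(t)\propto e^{-t^2/2}\{2+\sin(\pi t/a)\}$, this logarithm is an affine function plus a nonconstant periodic one, and is not convex.

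(b) By Theorem~\ref{thm:main}, all the densities in question share one kernel $\nu$. Let $f$ be the $N(0,\Sigma)$ density, so that $f_\delta$ is the $N(\Sigma\delta,\Sigma)$ density. Comparing characteristic functions, the mixture preserves the law of $T_2$ only if $(\Sigma\delta)_2=0$ for $\nu$-almost every $\delta$. A diagonal $\Sigma$ gives $\delta_2=0$, and a nondiagonal one then gives $\delta_1=0$. \qed

\section{Proofs of Theorems~\ref{thm:clt} and~\ref{thm:eff}}\label{app:clt}

From here on, $C$ and $c$ denote positive constants that may change from line to line. They do not depend on $N$, on the degree $k$ used below, or on the member of the model considered.

\subsection*{Proof of Theorem~\ref{thm:clt}}

Condition on the half used to compute $\widehat m$ and $\widehat\pi$. Let $\widehat\eta$ be the summand in \eqref{eq:est} minus $\psi(\nu)$, evaluated at an observation from the other half. By \eqref{eq:cancel},
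\[
\E(\widehat\eta)=\E\int(\widehat m_\delta-m_\delta)(1-\widehat\pi_\delta/\pi_\delta)(\X)\,\nu(d\delta|\X).
\]
Since $1/\pi_\delta\le B^{1/2}$, this is at most $C\|\widehat m-m\|_\nu\|\widehat\pi-\pi\|_\nu=o_P(N^{-1/2})$ in absolute value. The same calculation gives $\E(\eta)=0$. Next,
\[
\widehat\eta-\eta=\int\Big\{(\widehat m_\delta-m_\delta)(1-\widehat\pi_\delta e^{\delta^\top S})+(\widehat\pi_\delta-\pi_\delta)e^{\delta^\top S}(Y-m_\delta)\Big\}\nu(d\delta|\X).
\]
By Jensen's inequality and Assumption~\ref{as:light}, $\E(\widehat\eta-\eta)^2\le C(\|\widehat m-m\|_\nu^2+\|\widehat\pi-\pi\|_\nu^2)=o_P(1)$.

Chebyshev's inequality, applied to each half, gives the linear expansion. Markov's inequality shows that the sample mean of $(\widehat\eta-\eta)^2$ is $o_P(1)$, which gives consistency of the sample variance. Finally, $\pi_\delta e^{\delta^\top S}(Y-m_\delta)$ has mean zero given $\X$, and its conditional second moment factorises by \eqref{eq:model}. This gives \eqref{eq:V}. \qed

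\subsection*{Proof of Theorem~\ref{thm:eff}}

Let $h(T,\X,Y)$ be bounded with mean zero, put $dP_\varepsilon:=(1+\varepsilon h)\,dP$, and keep the error law fixed. The observed law is multiplied by $1+\varepsilon\bar h$, where $\bar h:=\E(h|S,\X,Y)$, so the score is $\bar h$. Let $W_\delta:=e^{\delta^\top T}/M(\delta|\X)$. Under $P_\varepsilon$, the tilted mean is
\[
\frac{\E\{YW_\delta(1+\varepsilon h)|\X\}}{\E\{W_\delta(1+\varepsilon h)|\X\}}
=m_\delta+\varepsilon\,\E\{W_\delta(Y-m_\delta)h|\X\}+O(\varepsilon^2),
\]
uniformly in $\delta$ and $\X$, because $\E(W_\delta|\X)=1$. Also, $\E(\pi_\delta e^{\delta^\top S}|T,\X,Y)=W_\delta$. Taking the change in $P_X$ into account, the derivative of $\psi(\nu)$ at $\varepsilon=0$ is
\[
\E\{h\,\E(\eta|T,\X,Y)\}=\E(\eta\bar h).
\]
Thus $\eta$ is a gradient. It is the efficient influence function if the scores $\bar h$ are dense among the centred square-integrable functions of $(S,\X,Y)$ \citep[Section 25.3]{vaart1998}.

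Let $g$ be such a function, orthogonal to every $\bar h$. Then $\E(g|T,\X,Y)=0$. For almost every $(\x,y)$, the convolution of $g(\cdot,\x,y)$ with a normal density therefore converges absolutely and vanishes on a set of positive Lebesgue measure. Up to a positive factor and a linear change of variable, this convolution is the Laplace transform of $g(\cdot,\x,y)$ times a normal density. Its domain of absolute convergence is convex, so its boundary is a null set, and the transform is real analytic in the interior. Hence the transform vanishes on an open set, and $g(\cdot,\x,y)=0$ almost everywhere. \qed

\section{Proof of Theorem~\ref{thm:heavy}}\label{app:heavy}

We use two standard facts here and in Appendix~\ref{app:known}. The first is Le Cam's two-point bound \citep[Theorem 2.2]{tsybakov2009}. If two laws of a single observation have $\chi^2$-divergence at most $C/N$, then under one of them any estimator has expected absolute error at least $c$ times the difference between the two parameter values. The second is the following lemma.

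\begin{lem}\label{lem:poly}
Let $g$ be a complex polynomial of degree at most $k\ge1$, let $\beta\ge0$, and put $\|g\|_\infty:=\sup_{[-1,1]}|g|$. Then
\[
\|g\|_\infty\le C_\beta k^{\beta+1}\Big\{\int_{-1}^1|g(u)|^2(1-|u|)^\beta du\Big\}^{1/2},\qquad
|g(z)|\le\big|z+\sqrt{z^2-1}\big|^k\|g\|_\infty ,
\]
where the root is chosen to make the modulus at least one.
\end{lem}

\begin{proof}
The second bound is the Bernstein--Walsh inequality. For the first, Markov's inequality $\|g'\|_\infty\le k^2\|g\|_\infty$ gives $|g|\ge\|g\|_\infty/2$ on a subinterval of length $1/(2k^2)$. The weight has integral at least $c_\beta k^{-2(\beta+1)}$ over any such subinterval.
\end{proof}

\noindent\emph{Part (a).}
Fix $\x$, and put $e(\x):=\|\widehat a-a\|_*+\|\widehat b-b\|_*$. For every candidate pair, \eqref{eq:crit} differs from $\|b\phi_{F'}-a\phi_{K'}\|_*$ by at most $e(\x)$. The latter norm is zero at the true pair. Therefore
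\[
\|\phi_QH\|_*\le2e(\x)+N^{-1/2},\qquad H:=\phi_K\phi_{\widetilde F}-\phi_F\phi_{\widetilde K}.
\]
By \eqref{eq:cf},
\begin{equation}\label{eq:Hsmall}
\Big\{\int_{-w_0}^{w_0}|H(w)|^2(1-|w|/w_0)^2dw\Big\}^{1/2}\le C\{e(\x)+N^{-1/2}\}.
\end{equation}

By \eqref{eq:subg}, $H$ is entire and $|H(z)|\le2A^2\exp(2A|z|^2)$. Cauchy's estimate on the circle of radius $\sqrt j$ bounds its $j$th Taylor coefficient by $C^{j+1}/\sqrt{j!}$. So, for $k\ge1$, its Taylor polynomial $H_k$ satisfies $|H-H_k|\le C^k/\sqrt{k!}$ on the disc $|z|\le\max(w_0,|\delta|)$.

Apply Lemma~\ref{lem:poly} with $\beta=2$ to $u\mapsto H_k(w_0u)$. At $z=-i\delta/w_0$ we have $|z+\sqrt{z^2-1}|=e^\gamma$. Together with \eqref{eq:Hsmall}, this gives
\[
|H(-i\delta)|\le Ck^3e^{k\gamma}\{e(\x)+N^{-1/2}+C^k/\sqrt{k!}\}.
\]
Now $m_\delta(\x)-\widetilde m_\delta(\x)=H(-i\delta)/\{\phi_F(-i\delta)\phi_{\widetilde F}(-i\delta)\}$. The Cauchy--Schwarz inequality gives $M(\delta|\x)M(-\delta|\x)\ge1$, and likewise for $\widetilde F$. By \eqref{eq:subg}, each factor of the denominator is therefore at least $A^{-1}e^{-A\delta^2}$.

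Integrate over $\x$ and the first half. Since $0\le\widetilde m_\delta\le1$, averaging over the second half adds $O(N^{-1/2})$. Hence
\[
\E|\widetilde\psi(\delta)-\psi(\delta)|\le Ck^3e^{k\gamma}(\epsilon_N+C^k/\sqrt{k!}).
\]
Take the smallest $k$ with $C^k/\sqrt{k!}\le\epsilon_N$. By Stirling's formula, $k\sim2\log(1/\epsilon_N)/\log\log(1/\epsilon_N)$. This proves (a).

\medskip\noindent\emph{Part (b), upper bound.}
Use the averages within strata, set to zero in empty strata. In a stratum of probability $p_{\x}$, we have $\E\{e(\x)\}\le C(Np_{\x})^{-1/2}$. So (a) applies with $\epsilon_N=CN^{-1/2}$.

\medskip\noindent\emph{Part (b), lower bound.}
Let $\X$ be constant, $Y$ binary and $f$ the standard normal density. Let $U$ have the Fej\'er density $q(u)=\{1-\cos(w_0u)\}/(\pi w_0u^2)$, whose characteristic function is $(1-|w|/w_0)_+$. Then \eqref{eq:subg} and \eqref{eq:cf} hold. Integrating $q$ over $[s-1,s+1]$ shows that $(f*q)(s)\ge c/(1+s^2)$.

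Let $k\ge2$ be even, let $\mathcal T_k$ be the Chebyshev polynomial, and put $\varepsilon:=k^{-2}N^{-1/2}$. Define the real function $g$ by
\[
\phi_g(w)=\varepsilon\,\mathcal T_k(w/w_0)\,e^{-w^2/4}.
\]
It is $\varepsilon$ times a linear combination of the derivatives of orders at most $k$ of $e^{-t^2}$. The absolute values of the coefficients sum to at most $C^k$. Cram\'er's inequality for Hermite functions bounds the $j$th derivative of $e^{-t^2}$ by $C(2^jj!)^{1/2}e^{-t^2/2}$. Hence $|g/f|\le\varepsilon C^k\sqrt{k!}$.

Take the largest even $k$ with $C^k\sqrt{k!}\le\sqrt N/2$, so that $k\sim\log N/\log\log N$. Then $m=1/2$ and $m=1/2+g/f$ both take values in $[0,1]$. By Plancherel's identity, the two laws of $(S,Y)$ have $\chi^2$-divergence
\[
4\int\frac{(g*q)^2}{f*q}\le C\int(1+s^2)(g*q)^2(s)\,ds
= C\int_{-w_0}^{w_0}\big\{|\phi_g\phi_q|^2+|(\phi_g\phi_q)'|^2\big\}\le C\varepsilon^2k^4=\frac CN .
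\]
Here we used $|\mathcal T_k|\le1$ and $|\mathcal T_k'|\le k^2$ on $[-1,1]$. The two values of $\psi(\delta)$ differ by
\[
|\phi_g(-i\delta)|e^{-\delta^2/2}=\varepsilon\cosh(k\gamma)e^{-\delta^2/4}\ge cN^{-1/2}k^{-2}e^{k\gamma}.
\]
Le Cam's bound completes the proof. \qed

\section{Proof of Theorem~\ref{thm:known}}\label{app:known}

By rescaling, we may take $\sigma=1$, which changes only constants. Let $q$ be the standard normal density, and let $\mathrm{He}_j$ be the Hermite polynomials, so that $q(y-t)/q(y)=\sum_jt^j\mathrm{He}_j(y)/j!$.

\medskip\noindent\emph{Part (a).}
Take a compact interval in $J$, and translate so that it is $I=[-\ell,\ell]$. Let $\omega(t):=(\ell^2-t^2)_+^{s+1}$, and let $p_k$ be the orthonormal polynomials for this weight. By Lemma~\ref{lem:poly},
\begin{equation}\label{eq:pk}
|p_k(z)|\le C^{k+1}(1+|z|)^k\quad\text{for all }z\in\mathbb C .
\end{equation}
By Cauchy's formula, the first $s$ derivatives of $p_k$ on $I$ are at most $C^{k+1}$. So, for a large enough constant $C_1$, the function $\zeta_k:=C_1^{-k-1}\omega p_k/f$, extended by zero, makes $m=1/2+\zeta_k$ admissible for every $k$. The moments of $\zeta_kf$ of order below $k$ vanish, and its $j$th moment is at most $\ell^j$ in absolute value.

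By Jensen's inequality, $(f*q)(y)\ge c\int_Iq(y-t)\,dt\ge c\,q(y)$. The $\chi^2$-divergence between the observed laws for $m=1/2+\zeta_k$ and $m=1/2$ is therefore
\[
4\int\frac{\{(\zeta_kf)*q\}^2}{f*q}\le C\int\frac{\{(\zeta_kf)*q\}^2}{q}
=C\sum_{j\ge k}\frac{(\int t^j\zeta_kf)^2}{j!}\le\frac{C_2^{k+1}}{k!}.
\]
For large $k$, apply Le Cam's bound with $N=\lfloor k!/C_2^{k+1}\rfloor$. It gives $|\int\zeta_k\,d\Gamma|\le CN^{-\kappa}$. Hence, for all $k$,
\[
|a_k|\le C^{k+1}(k!)^{-\kappa},\qquad a_k:=\int\omega p_kf^{-1}\,d\Gamma .
\]
By \eqref{eq:pk}, $v:=\sum_ka_kp_k$ is entire and $|v(z)|\le C\exp(C|z|^{1/\kappa})$. The measures $\omega f^{-1}d\Gamma$ and $\omega v\,dt$ on $I$ have the same moments, so they coincide. Thus $\Gamma(dt)=v(t)f(t)\,dt$ in the interior of $I$. The functions $v$ obtained from overlapping intervals agree by analyticity. This proves (a).

\medskip\noindent\emph{Part (b), upper bound.}
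Let $0<\kappa<1/\max\{2,\rho(v)\}$. The Taylor coefficients of $v$ satisfy $|v_j|\le C(j!)^{-\kappa}$. From
\[
\mathrm{He}_j(T+U)=\sum_{i=0}^j\binom ji T^{j-i}\mathrm{He}_i(U)
\]
we obtain $\E\{\mathrm{He}_j(S)|T,Y\}=T^j$ and $\E\{\mathrm{He}_j(S)^2\}\le(1+L)^{2j}j!$.

Estimate $\E\{v(T)\}$ by the sample mean of $\sum_{j\le k}v_j\mathrm{He}_j(S)$, where $k$ is the largest integer with $k!\le N$. The bias is at most $C^k(k!)^{-\kappa}$, and the standard deviation is at most $C^k(k!)^{1/2-\kappa}N^{-1/2}$. Since $k=o(\log N)$ and $k!\ge N/(k+1)$, both are $N^{-\kappa+o(1)}$.

Multiplying each summand by $Y$ gives the same rate for $\E\{Yv(T)\}$. If $v>0$, we take the ratio after truncating the denominator below at $\min v$.

\medskip\noindent\emph{Part (b), lower bound.}
Let $f$ be uniform on $[-L,L]$. For the ratio, apply (a) with $\Gamma\propto vf$. It shows that the rate $N^{-\kappa}$ requires $\rho(v)\le1/\kappa$.

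For $\E\{v(T)\}$, repeat the proof of (a) with the treatment densities $f$ and $f(1+\zeta_k)$, $k\ge1$. The latter are densities because $\int\zeta_kf=0$. The same divergence bound gives $|\int\omega p_kv\,dt|\le C^{k+1}(k!)^{-\kappa}$, and again $\rho(v)\le1/\kappa$.

Finally, $\kappa\le1/2$ is necessary even without measurement error. For the ratio, apply Le Cam's bound to a constant perturbation of $m$ of size $N^{-1/2}$. For the moment, apply it to a perturbation of $f$ of that size in the direction $v-\int vf$. \qed

\end{document}
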